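\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\h}{\mathfrak h}
\newcommand{\PP}{\mathrm P}

\title{Numerical equivalence and effectivity of cycles\\
on abelian varieties with complex multiplication}
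\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $X$ be a smooth projective variety with an ample divisor $H$. A cycle $z$ of codimension $p$ is pseudo-trivial if, for every $\varepsilon>0$, both $\varepsilon H^p+z$ and $\varepsilon H^p-z$ are rationally equivalent to effective real cycles. We prove that on an abelian variety with complex multiplication every numerically trivial cycle of dimension or codimension two is pseudo-trivial. This establishes unconditionally a consequence of Beauville's injectivity conjecture.

It follows that a cycle of dimension or codimension two on such a variety has an effective multiple as soon as its numerical class is big. In characteristic zero, the statement in codimension two extends to all varieties dominated by a product of curves with complex multiplication.
\end{abstract}

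\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $H$ be an ample divisor on it. It is classical that a divisor $D$ is numerically trivial if and only if
\begin{equation}\label{divisors}
\varepsilon H+D\ \text{ and }\ \varepsilon H-D\ \text{ are $\R$-linearly equivalent to effective $\R$-divisors for all }\varepsilon>0\,.
\end{equation}
For this reason the bigness of a divisor depends only on its numerical class, see \cite[section~2.2]{Laz04}.

\begin{rem}
One can deduce \eqref{divisors} from Matsusaka's theorem \cite{Mat57} that a numerically trivial divisor has an algebraically trivial multiple. This route is closed in higher codimension by the examples of P.~Griffiths \cite{Gri69} and, on abelian varieties, of G.~Ceresa \cite{Cer83}.
\end{rem}

Condition \eqref{divisors} makes sense for a cycle of any codimension $p$, with $H^p$ in place of $H$, and we call \emph{pseudo-trivial} the cycles that satisfy it. This is a variant, with real coefficients, of the notion of pseudo-equivalence, which goes back to P.~Samuel \cite{Sam60}, see also \cite{Har75}. The basic problem is to decide whether every numerically trivial cycle is pseudo-trivial. The theory of positivity in higher codimension, as developed in \cite{DELV11} and \cite{FL17}, deals with numerical classes, and the problem amounts to asking whether a cycle with big numerical class is itself effective modulo rational equivalence.

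Over $\CC$, the integral of a fixed smooth form on a subvariety is bounded by a constant times the degree, so pseudo-trivial cycles are homologically trivial. A positive answer therefore implies that numerical and homological equivalence agree. For abelian varieties this weaker statement is a theorem of D.~Lieberman \cite{Lie68}.

\vspace{\baselineskip}

Let now $A$ be an abelian variety of dimension $g$. The problem reduces easily to the subspace of $\CH^p(A)$ on which $[n]^*$ acts as $n^{2p}$. A.~Beauville conjectured that the cycle class map is injective on this subspace, see \cite{Bea83} and \cite{Bea86}. This is known for $p\in\{0,1,g-1,g\}$, and on the symmetrically distinguished cycles of P.~O'Sullivan \cite{OS11}. Over $\overline{\mathbb F}_\ell$ it follows from \cite{Kah03} and the Tate conjecture for abelian varieties, announced in \cite{OAI26}. In characteristic zero both the conjecture and the problem above have, as far as we know, remained open for $p=2$, even for fourfolds with complex multiplication. In Theorem~\ref{main} we prove the following.

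\begin{thm*}
Let $A$ be an abelian variety with complex multiplication. A cycle on $A$ of dimension or codimension at most two is numerically trivial if and only if it is pseudo-trivial. In particular, the two notions agree for all cycles if $\dim A\le5$.
\end{thm*}

The proof amplifies a numerically trivial class while preserving positivity. We reduce to a class $v$ of a special shape, such that $\Theta+tv$ is a limit of effective classes for some small $t>0$, where $\Theta$ is an explicit sum of products of divisors. We then construct a trilinear operation $\Phi$ that preserves limits of effective classes and satisfies
\begin{equation}\label{intro-amp}
\Phi(\Theta+tv,\,\Theta+tv,\,\Theta+tv)=135\left(\Theta+\tfrac65\,tv\right).
\end{equation}
By iteration, $t$ can be taken arbitrarily large. The splitting into pieces of rank one that we use is the one exploited by L.~Clozel \cite{Clo99} in cohomology and by G.~Ancona \cite{Anc21} for motives. The action of real endomorphisms on positive cones appears in \cite{DELV11}. The idea of combining several copies of a weak signal into a stronger one is familiar from purification protocols in quantum information theory \cite{BBP96}.

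In Theorem~\ref{big} we deduce a numerical criterion for effectivity.

\begin{thm*}
Let $z$ be a cycle of codimension $p$ on a smooth projective variety $X$, whose numerical class is big. Then a positive multiple of $z$ is rationally equivalent to an effective cycle in each of the following cases:
\begin{itemize}
\item $X$ is an abelian variety with complex multiplication, or a product of curves whose Jacobians have complex multiplication, and $\min(p,\dim X-p)\le2$;
\item $k$ has characteristic zero, $X$ is rationally dominated by a variety $Y$ of one of these two kinds, and $p\le2$ or $\dim Y\le4$.
\end{itemize}
\end{thm*}

We do not solve the problem in general. Abelian varieties without complex multiplication and the range $3\le p\le g-3$ are not covered, and Remark~\ref{limits} explains where the method stops.

\section{Pseudo-equivalence of cycles}

All ambient varieties are smooth, projective and connected over $k$. We write $\CH^p(X)$ for the group of cycles of codimension $p$ modulo rational equivalence, \emph{tensored with $\R$}. A class is \emph{effective} if it is a linear combination of subvarieties with nonnegative coefficients. This section collects the formal properties of pseudo-trivial classes and the facts on abelian varieties that we need.

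\subsection{The degree seminorm}

Fix a very ample divisor $H$ on a variety $X$ of dimension $n$, and put $\deg_H(z):=\deg(z\cdot H^{n-p})$ for $z\in\CH^p(X)$.

\begin{defin}
The \emph{degree seminorm} of $z\in\CH^p(X)$ is
\[
\|z\|:=\inf\Big\{\sum_i|a_i|\deg_H(Z_i)\ :\ z=\sum_ia_i[Z_i]\Big\}\,,
\]
where the $Z_i$ are subvarieties and $a_i\in\R$. We say that $z$ is \emph{pseudo-trivial} if $\|z\|=0$, and \emph{pseudo-effective} if it is a limit of effective classes for this seminorm. A class with complex coefficients is pseudo-trivial if its real and imaginary parts are.
\end{defin}

Another choice of $H$ gives an equivalent seminorm. We stress that pseudo-effectivity refers here to the Chow group, not to numerical classes. One has $|\deg_H(z)|\le\|z\|$, with equality for effective classes. By continuity,
\begin{equation}\label{norm-degree}
\|z\|=\deg_H(z)\qquad\text{for every pseudo-effective class }z\,.
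\end{equation}
The next lemma shows that our definition agrees with the one in the introduction.

\begin{lem}\label{residual}
Let $z\in\CH^p(X)$.
\begin{enumerate}[(1)]
\item For every subvariety $Z$ of codimension $p$, the class $\deg_H(Z)H^p-[Z]$ is effective.
\item The classes $tH^p\pm z$ are effective for all $t>\|z\|$.
\item The class $z$ is pseudo-trivial if and only if $\varepsilon H^p\pm z$ are effective for all $\varepsilon>0$.
\end{enumerate}
\end{lem}
\begin{proof}
A general linear projection gives a finite flat morphism $\pi\colon X\to\mathbb P^n$ with $\pi^*\mathcal O(1)\simeq\mathcal O(H)$. The effective cycle $\pi^*\pi_*Z$ has class $\deg_H(Z)H^p$ and contains $Z$ with multiplicity at least one. This proves (1). Applying it to the terms of an expression $z=\sum a_i[Z_i]$ with $\sum|a_i|\deg_H(Z_i)<t$ gives (2), and hence one implication of (3). Conversely, if $\varepsilon H^p\pm z$ are effective, then $z$ is half of their difference, so $\|z\|\le\varepsilon\deg(H^n)$.
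\end{proof}

\begin{prop}\label{continuity}
The following assertions hold:
\begin{enumerate}[(1)]
\item The map $\CH^p(X)\to\CH^q(Y)$ induced by a correspondence is continuous for the degree seminorms. In particular it preserves pseudo-trivial classes.
\item Algebraically trivial classes are pseudo-trivial, and pseudo-trivial classes are numerically trivial.
\item Numerically trivial classes of codimension $0$, $1$ or $n$ are pseudo-trivial.
\end{enumerate}
\end{prop}
\begin{proof}
A linear map $T$ between Chow groups that preserves effective classes is continuous. Indeed, Lemma~\ref{residual}.(1) gives $\|T[Z]\|\le\deg_H(Z)\,\|T(H^p)\|$ for every subvariety $Z$. This applies to flat pull-backs and to push-forwards, so for (1) it remains to treat multiplication by a fixed class.

The Chow ring is generated over $\R$ by Chern classes of vector bundles \cite[Example~15.2.16]{Ful98}. After twisting by a very ample divisor, we see that it is generated by the Segre classes $\rho_*(\xi^m)$, where $\rho$ is the projective bundle of rank one quotients of a globally generated vector bundle and $\xi=c_1(\mathcal O(1))$. Multiplication by such a class is the map $z\mapsto\rho_*(\xi^m\cdot\rho^*z)$, which preserves effective classes because $\mathcal O(1)$ is globally generated. This proves (1).

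Let $P,Q$ be points on a curve of genus $\gamma$. By the Riemann--Roch theorem, $m(P-Q)+\gamma P$ is effective for all $m\ge1$. Hence $m\|P-Q\|\le2\gamma$, and $P-Q$ is pseudo-trivial. The first half of (2) now follows from (1), and the second half is the case of (1) in which $Y$ is a point.

Finally, a numerically trivial class is a real combination of numerically trivial integral cycles. In codimension $0$, $1$ and $n$ these have algebraically trivial multiples, by \cite{Mat57} in the case of divisors. This gives (3).
\end{proof}

\subsection{Cycles on abelian varieties}

We use contravariant Chow motives with real or complex coefficients, see \cite{Sch94}. We write $\LL$ for the Lefschetz motive and $\CH^p(N):=\Hom(\LL^p,N)$. By Proposition~\ref{continuity}, pseudo-triviality makes sense in $\CH^p(N)$ for every motive $N$ and, like numerical triviality, it is preserved by morphisms of motives.

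Cohomology means $\ell$-adic cohomology for a prime $\ell$ invertible in $k$, with Tate twists trivialized and scalars extended along a fixed embedding $\Q_\ell\subset\CC$. Symmetric powers refer to the geometric commutativity constraint, so on cohomology of odd degree they induce exterior powers.

\begin{thm}[the motive of an abelian variety]\label{motive}
Let $A$ be an abelian variety of dimension $g$.
\begin{enumerate}[(1)]
\item There is a decomposition $\h(A)=\bigoplus_{i=0}^{2g}\h^i(A)$, compatible with pull-back by homomorphisms, such that $[m]^*$ acts on $\h^i(A)$ as $m^i$.
\item The product induces isomorphisms $\Sym^i\h^1(A)\simeq\h^i(A)$ for all $i\ge0$. The restriction of $f^*$ to $\h^1$ is additive in the homomorphism $f$.
\item For $i\le g$ one has $\h^{2g-i}(A)\simeq\h^i(A)\otimes\LL^{g-i}$.
\item A direct summand of $\h(A)$ with zero cohomology is zero.
\end{enumerate}
\end{thm}
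\begin{proof}
See \cite{DM91} for (1), \cite{Kue94} and \cite[section~2.2]{Kin98} for (2), \cite{Kue93} for (3), and \cite{Kim05} for (4).
\end{proof}

For $f\in\Hom(A,B)\otimes\R$ we define $f^*$ on $\h^1(B)$ by linearity, and on $\h(B)$ by taking symmetric powers. The result is a morphism of algebras $\h(B)\to\h(A)$, which is functorial and depends polynomially on $f$.

\begin{lem}\label{positivity}
On an abelian variety, products of pseudo-effective classes are pseudo-effective. For $f\in\Hom(A,B)\otimes\R$, the map $f^*$ preserves pseudo-effective classes.
\end{lem}
\begin{proof}
By \cite{Kle74}, a general translate of a subvariety meets a given subvariety properly, and its inverse image under a given homomorphism is empty or of the expected dimension. Translation preserves algebraic equivalence classes. By Proposition~\ref{continuity}, this proves the first claim, and the second one for $f\in\Hom(A,B)$.

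Since $(1/m)^*=m^{-2g}[m]_*$ on an abelian variety of dimension $g$, the second claim also holds for $f\in\Hom(A,B)\otimes\Q$. For fixed $z$, the map $f\mapsto f^*z$ is polynomial with values in a finite dimensional space. It is therefore continuous, and the general case follows by density.
\end{proof}

\begin{prop}\label{weights}
For any abelian variety $A$ and any $i\ne2p$, all classes in $\CH^p(\h^i(A))$ are pseudo-trivial.
\end{prop}
\begin{proof}
Choose $H$ symmetric. The operators $[2]^*$ and $[2]_*$ preserve effective cycles of codimension $p$, and multiply their degrees by $2^{2p}$ and $2^{2g-2p}$ respectively. On $z\in\CH^p(\h^i(A))$ they act as $2^i$ and $2^{2g-i}$. Hence
\[
2^i\|z\|\le2^{2p}\|z\|\qquad\text{and}\qquad 2^{2g-i}\|z\|\le2^{2g-2p}\|z\|\,,
\]
and one of the two inequalities forces $\|z\|=0$.
\end{proof}

\section{Characterization of numerically trivial cycles}

In this section $A$ is an abelian variety of dimension $g$ with \emph{complex multiplication}: the algebra $\End(A)\otimes\Q$ contains a product $E$ of CM fields with $[E:\Q]=2g$.

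Identify $E\otimes\R$ with $\CC^g$, and let $e_1,\dots,e_g$ be its primitive idempotents. With complex coefficients we obtain
\[
\h^1(A)=\bigoplus_{j=1}^g\big(M_j\oplus\overline M_j\big)\,,
\]
where $(\lambda_1,\dots,\lambda_g)^*$ acts as $\lambda_j$ on $M_j$ and as $\overline\lambda_j$ on $\overline M_j$. The algebra $E\otimes\CC$ acts faithfully on $H^1(A)$, which has dimension $2g$, so each summand has cohomology of dimension one. Conjugation of the coefficients exchanges $M_j$ and $\overline M_j$.

Fix a symmetric very ample divisor $H$. Its class lies in $\CH^1(\h^2(A))$. We put
\[
\theta_j:=e_j^*H\,,\qquad\theta:=\theta_1+\dots+\theta_g\,.
\]
These classes are real, and they are pseudo-effective by Lemma~\ref{positivity}.

\begin{lem}\label{rank-one}
With the above notation:
\begin{enumerate}[(1)]
\item $\Sym^2M_j=\Sym^2\overline M_j=0$ and $\theta_j^2=0$.
\item The class $\theta-2^{-g}H$ is pseudo-effective, and $\deg(\theta_1\cdots\theta_g)>0$.
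\item The class $\theta_j$ defines an isomorphism $\LL\simeq M_j\otimes\overline M_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The two symmetric squares are summands of $\h^2(A)$ with zero cohomology, so they vanish by Theorem~\ref{motive}.(4). Thus $\theta_j$ is a class of $\Sym^2(M_j\oplus\overline M_j)=M_j\otimes\overline M_j$, and $\theta_j^2$ is a class of $\Sym^4(M_j\oplus\overline M_j)=0$.

The class $\theta$ is the average of the $2^g$ pseudo-effective classes $(\pm e_1\pm\dots\pm e_g)^*H$, one of which is $H$. This gives the first part of (2). By Lemma~\ref{positivity},
\[
g!\,\deg(\theta_1\cdots\theta_g)=\deg(\theta^g)\ge2^{-g^2}\deg(H^g)>0\,.
\]
In particular, intersection with $\prod_{i\ne j}\theta_i$ gives, up to a scalar, a left inverse of $\theta_j\colon\LL\to M_j\otimes\overline M_j$. The complementary summand has zero cohomology, so it vanishes.
\end{proof}

Assume for the moment that $g\ge4$. Consider the summand $M:=M_1\otimes M_2\otimes M_3\otimes M_4$ of $\h^4(A)$ and its conjugate $\overline M$. By the lemma $M\otimes\overline M\simeq\LL^4$, so $M$ is invertible and $\End(M)=\CC$. Put
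\[
e:=e_1+e_2+e_3+e_4\,,\qquad
\Theta:=\sum_{1\le i<j\le4}\theta_i\theta_j\,,\qquad
\eta:=\frac{\theta_5\cdots\theta_g}{\deg(\theta_1\cdots\theta_g)}\,.
\]
Let $\zeta\in\CC$ be a primitive cube root of unity. For $a\in\{0,1,2\}$ we view $\zeta^ae$ as an element of $E\otimes\R$ and set
\[
\varphi_a:=e\circ\pr_1+(\zeta^ae)\circ\pr_2\ \in\ \Hom(A\times A,A)\otimes\R\,.
\]

\begin{defin}
For $u_0,u_1,u_2\in\CH^2(A)$, we define
\[
\Phi(u_0,u_1,u_2):=(\pr_1)_*\big(\varphi_0^*u_0\cdot\varphi_1^*u_1\cdot\varphi_2^*u_2\cdot\pr_2^*\eta\big)\ \in\ \CH^2(A)\,.
\]
\end{defin}

By Lemma~\ref{positivity}, this class is pseudo-effective whenever $u_0,u_1,u_2$ are. We extend $\Phi$ trilinearly to complex coefficients. The following identity is the heart of the paper.

\begin{prop}[amplification]\label{amplification}
Let $w\in\CH^2(M)$ be numerically trivial, and put $v:=w+\overline w$. For every $t\in\R$, the equality
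\[
\Phi(\Theta+tv,\,\Theta+tv,\,\Theta+tv)=135\,\Theta+162\,tv
\]
holds in $\CH^2(A)$.
\end{prop}
\begin{proof}
We first reduce to a computation in cohomology. Consider the subalgebra
\[
R:=e^*\h(A)=\bigotimes_{j=1}^4\Big(\mathbf 1\oplus M_j\oplus\overline M_j\oplus(M_j\otimes\overline M_j)\Big)\,,
\]
and write $R^i$ for its component in $\h^i(A)$. We give $R$ a second grading, by $\mathbb Z^4$, which we call the \emph{type}: the type of $M_j$ is the $j$-th basis vector, and the type of $\overline M_j$ is its opposite.

Each $\varphi_a^*$ restricts to a morphism of algebras $R\to R\otimes R$ that preserves both gradings. The degree map $\h(A)\to\LL^g$ vanishes on $\h^i(A)$ for $i<2g$, because composition with $[m]^*$ multiplies it by $m^{2g}$. So multiplication by $\eta$ followed by the degree map kills every summand of $R$ except $R^8$, which has type $0$. It follows that, on classes of $R^4$, the operation $\Phi$ is induced by a morphism
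\[
R^4\otimes R^4\otimes R^4\longrightarrow R^4\otimes\LL^4
\]
that preserves types. We expand the left hand side of the statement by trilinearity and distinguish four kinds of terms.

\begin{itemize}
\item \emph{Terms containing both $w$ and $\overline w$.} The morphism $w\otimes\overline w\colon\LL^4\to M\otimes\overline M\simeq\LL^4$ is a scalar. Up to a twist, it is the composition of $w$ with a morphism $M\to\LL^2$, so it is the intersection number of $w$ with a cycle of dimension two. Hence $w\otimes\overline w=0$, and these terms vanish.

\item \emph{Terms containing $w$ at least twice and no $\overline w$, or vice versa.} They have type $\pm(2,2,2,2)$ or $\pm(3,3,3,3)$. These types do not occur in $R$, so the terms vanish.

\item \emph{The term $\Phi(\Theta,\Theta,\Theta)$.} The part of $R^4$ of type $0$ is a sum of six copies of $\LL^2$, given by the classes $\theta_i\theta_j$. This term is therefore determined by its cohomology class.

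\item \emph{Terms containing $\Theta$ exactly twice.} The part of $R^4$ of type $(1,1,1,1)$ is $M$. Setting two arguments of $\Phi$ equal to $\Theta$ thus defines an endomorphism of $M$. It is a scalar, which can be read in cohomology. On $\overline M$ one gets the conjugate scalar.
\end{itemize}

Choose generators $x_j$ and $x_j'$ of the cohomology of $M_j$ and $\overline M_j$ such that $\theta_j=x_jx_j'$. On $A\times A$ we keep these names for the pull-backs by $\pr_1$, and write $y_j,y_j'$ for the pull-backs by $\pr_2$. On the cohomology of $R\otimes R$, multiplication by $\pr_2^*\eta$ followed by $(\pr_1)_*$ extracts the coefficient of $\prod_{j=1}^4y_jy_j'$. Each $y_jy'_j$ has even degree, so this can be done one index at a time, with no signs.

Drop the index, denote by $\int$ the coefficient of $yy'$, and set
\[
l_a:=\varphi_a^*x=x+\zeta^ay\,,\qquad
q_a:=\varphi_a^*(xx')=(x+\zeta^ay)(x'+\zeta^{-a}y')\,.
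\]
Let $\{a,b,c\}=\{0,1,2\}$. From $l_al_b=(\zeta^b-\zeta^a)\,xy$ and $l_0l_1l_2=0$ we get
\begin{equation}\label{even}
\int1=0\,,\qquad\int q_a=1\,,\qquad\int q_aq_b=|\zeta^a-\zeta^b|^2\,xx'=3\,xx'\,,\qquad q_0q_1q_2=0\,,
\end{equation}
\begin{equation}\label{odd}
\int l_a=0\,,\qquad\int l_aq_b=(1-\zeta^{a-b})\,x\,,\qquad l_aq_bq_c=0\,.
\end{equation}

The class $\Phi(\Theta,\Theta,\Theta)$ is a sum over triples $(S_0,S_1,S_2)$ of two-element subsets of $\{1,2,3,4\}$. By \eqref{even}, a triple contributes only if every index lies in one or two of the sets. In that case exactly two indices $i,j$ lie in two sets, and the contribution is $9\,\theta_i\theta_j$. Let us count these triples for a given pair $i<j$. Let $S_a$ be the set missing $i$, and $S_b$ the set missing $j$. If $a=b$, the two other indices both lie in $S_a$. If $a\ne b$, they can be distributed between $S_a$ and $S_b$ in two ways. There are therefore $3+6\cdot2=15$ triples, and
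\[
\Phi(\Theta,\Theta,\Theta)=15\cdot9\,\Theta=135\,\Theta\,.
\]

Now put the generator $x_1x_2x_3x_4$ of the cohomology of $M$ in position $a$, and $\Theta$ in positions $b$ and $c$. By \eqref{odd}, a pair $(S_b,S_c)$ contributes only if the two sets are complementary. There are six such pairs, so the scalar we are looking for is
\[
6\,(1-\zeta^{a-b})^2(1-\zeta^{a-c})^2=6\,\big((1-\zeta)(1-\zeta^2)\big)^2=54\,.
\]
It is real and independent of $a$. The terms containing $\Theta$ exactly twice thus add up to $3\cdot54\,t(w+\overline w)=162\,tv$.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ with complex multiplication, and assume that $\min(p,g-p)\le2$. A class in $\CH^p(A)$ is numerically trivial if and only if it is pseudo-trivial.
\end{thm}
\begin{proof}
One implication is contained in Proposition~\ref{continuity}. For the other, note that the components of a numerically trivial class in a decomposition of $\h(A)$ are numerically trivial. By Proposition~\ref{weights} it suffices to treat $\CH^p(\h^{2p}(A))$, and by Theorem~\ref{motive}.(3) we may assume that $p\le2$. Proposition~\ref{continuity}.(3) leaves the case $p=2$.

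By Lemma~\ref{rank-one}.(1), the motive $\h^4(A)$ is the direct sum of the tensor products of four distinct members of the list $M_1,\overline M_1,\dots,M_g,\overline M_g$. Let $w$ be a numerically trivial class of codimension two of one of these summands.

Suppose first that the summand involves both $M_j$ and $\overline M_j$ for some $j$. Then it is isomorphic to $N\otimes\LL$, where $N$ is a summand of $\h^2(A)$. So $w$ corresponds to a numerically trivial divisor class, and it is pseudo-trivial.

Otherwise the four indices are distinct. After renumbering the factors of $E\otimes\R$, and conjugating some of their identifications with $\CC$, we may assume that $w\in\CH^2(M)$. Put $v:=w+\overline w$. The class
\[
\theta^2-4^{-g}H^2=(\theta-2^{-g}H)(\theta+2^{-g}H)
\]
is pseudo-effective by Lemmas~\ref{rank-one} and~\ref{positivity}. Together with Lemma~\ref{residual}.(2), this gives $t_0>0$ such that $\theta^2+2t_0v$ is pseudo-effective. Since $e^*(\theta^2)=2\Theta$ and $e^*v=v$, the class $\Theta+t_0v$ is pseudo-effective as well.

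The operation $\Phi$ preserves pseudo-effective classes. By Proposition~\ref{amplification} and induction, $\Theta+(6/5)^mt_0v$ is pseudo-effective for all $m\ge0$. Therefore so is
\[
v=\lim_{m\to\infty}\Big(v+t_0^{-1}(5/6)^m\,\Theta\Big)\,.
\]
As $v$ is numerically trivial, \eqref{norm-degree} gives $\|v\|=\deg_H(v)=0$. So the real part of $w$ is pseudo-trivial. The same argument applied to $\sqrt{-1}\,w$ treats the imaginary part.
\end{proof}

\begin{rem}\label{limits}
Replace $1,\zeta,\zeta^2$ by arbitrary complex numbers $s_0,s_1,s_2$, and put $r_a:=|s_a(s_b-s_c)|$. The same computation replaces the coefficient $135$ and the sum of the moduli of the three scalars by
\[
\sum_ar_a^4+4\sum_{a<b}r_a^2r_b^2\qquad\text{and}\qquad6\sum_{a<b}r_a^2r_b^2\,.
\]
By Heron's formula, the second number exceeds the first by sixteen times the squared area of the triangle with sides $r_0,r_1,r_2$. This triangle is flat when the $s_a$ are real, so the gain depends on having non-real endomorphisms. In codimension three, the analogous operation with cube roots of unity gives the ratio $60/93<1$ in place of $6/5$, and yields nothing.
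\end{rem}

\section{Big cycles and their numerical classes}

We say that a variety $X$ \emph{satisfies $\PP(p)$} if every numerically trivial class in $\CH^p(X)$ is pseudo-trivial. We first extend Theorem~\ref{main} to other varieties, and then turn this property into a criterion for effectivity.

\subsection{Varieties dominated by products of curves}

\begin{lem}\label{curves}
Let $Y$ be a product of $n$ curves whose Jacobians have complex multiplication. Then $Y$ satisfies $\PP(p)$ whenever $\min(p,n-p)\le2$.
\end{lem}
\begin{proof}
The motive of a curve with Jacobian $J$ is isomorphic to $\mathbf 1\oplus\h^1(J)\oplus\LL$, see \cite{Sch94}. Let $A$ be the product of the $n$ Jacobians. Then $\h(Y)$ is a direct sum of motives $N\otimes\LL^j$, where $N$ is a summand of $\h^i(A)$ and $i+j\le n$. Moreover $\CH^p(N\otimes\LL^j)=\CH^{p-j}(N)$.

If $i\ne2(p-j)$, we apply Proposition~\ref{weights}. If $i=2(p-j)$, the inequality $i+j\le n$ reads $p-j\le n-p$. Hence $p-j\le\min(p,n-p)\le2$, and we apply Theorem~\ref{main}.
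\end{proof}

\begin{prop}\label{dominated}
Assume that $k$ has characteristic zero. Let $Y$ be an abelian variety with complex multiplication or a product of curves as in Lemma~\ref{curves}, and let $Y\dashrightarrow X$ be a dominant rational map. Then $X$ satisfies $\PP(p)$ for $p\le2$, and for all $p$ if $\dim Y\le4$.
\end{prop}
\begin{proof}
By \cite{Hir64}, there is a surjective morphism $f\colon Y'\to X$, where $Y'$ is obtained from $Y$ by successive blow-ups with smooth centres. Blowing up a centre $W$ of codimension $c$ adds to the motive the summands $\h(W)\otimes\LL^j$ with $1\le j\le c-1$, see \cite{Sch94}. If $p\le2$, these contribute classes of codimension at most one on $W$. If $\dim Y\le4$, they contribute classes on varieties of dimension at most two. In both cases Proposition~\ref{continuity}.(3) applies to them. Since $Y$ satisfies $\PP(p)$, so does $Y'$.

Let $z\in\CH^p(X)$ be numerically trivial. Then $f^*z$ is numerically trivial, hence pseudo-trivial. For an ample divisor $H'$ on $Y'$, the class $f_*\big((H')^{\dim Y'-\dim X}\cdot f^*z\big)$ is a positive multiple of $z$. We conclude by Proposition~\ref{continuity}.(1).
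\end{proof}

\subsection{The numerical criterion}

Let $N^p(X)$ be the quotient of $\CH^p(X)$ by numerical equivalence, a finite dimensional real vector space. An element of $N^p(X)$ is \emph{big} if it lies in the interior of the convex cone generated by the classes of subvarieties.

\begin{thm}[numerical criterion for effectivity]\label{big}
Let $X$ and $p$ be as in Theorem~\ref{main}, Lemma~\ref{curves} or Proposition~\ref{dominated}, and let $H$ be a very ample divisor on $X$. For $z\in\CH^p(X)$, the following are equivalent:
\begin{enumerate}[(1)]
\item The numerical class of $z$ is big.
\item The class $z-\varepsilon H^p$ is effective in $\CH^p(X)$ for some $\varepsilon>0$.
\end{enumerate}
If these conditions hold and $z$ is the class of a cycle with integer coefficients, then a positive multiple of this cycle is rationally equivalent to an effective cycle.
\end{thm}
\begin{proof}
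Applying Lemma~\ref{residual}.(2) to lifts of a basis of $N^p(X)$ shows that the numerical class of $H^p$ is big. So (2) implies (1).

Assume (1). For small $\varepsilon>0$, the class $z-2\varepsilon H^p$ is numerically equivalent to an effective class $u$. The difference $z':=z-2\varepsilon H^p-u$ is pseudo-trivial because $X$ satisfies $\PP(p)$. By Lemma~\ref{residual}.(3),
\[
z-\varepsilon H^p=u+(\varepsilon H^p+z')
\]
is effective.

For the last claim, write $z=\sum a_i[Z_i]$ with real numbers $a_i>0$. This equality is a system of linear equations in the $a_i$ with rational coefficients, so it also has a solution in positive rational numbers. It remains to multiply by an integer that clears denominators and kills torsion.
\end{proof}

We end with some concrete cases.

\begin{exa}[Ceresa cycles]
Let $C$ be a curve embedded in its Jacobian $J$, of dimension $g$. The class $C-[-1]_*C$ has components only in the motives $\h^i(J)$ with $i$ odd, so it is pseudo-trivial by Proposition~\ref{weights}. For a very general complex curve with $g\ge3$ it is not algebraically trivial \cite{Cer83}. Hence pseudo-equivalence is strictly coarser than algebraic equivalence.
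\end{exa}

\begin{exa}[Fermat varieties]
The complex Fermat hypersurface of degree $m$ and dimension $n$ is rationally dominated by the $n$-th power of the Fermat curve of degree $m$ \cite{SK79}, whose Jacobian has complex multiplication. Theorem~\ref{big} therefore applies to all cycles on Fermat fourfolds of any degree, and to cycles of codimension two on arbitrary products of Fermat hypersurfaces.
\end{exa}

\begin{exa}[correspondences between surfaces]
Let each of $S$ and $S'$ be a complex Fermat surface, an abelian surface with complex multiplication, or the Kummer surface of the latter. Let $\Gamma\in\CH^2(S\times S')$ be homologically trivial. By Proposition~\ref{dominated}, $\Gamma$ is a difference of two effective real correspondences of arbitrarily small degree. Equivalently, $\Gamma$ is killed by every linear form on $\CH^2(S\times S')$ that is nonnegative on surfaces.
\end{exa}

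\end{document}
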